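\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bw}{\bm{w}}

\title{A One-Identity Proof of the Constant Approximation for\\
Network Revenue Management with Markovian Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In network revenue management (NRM), a seller with limited resources accepts or
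rejects requests as they arrive. When the requests are driven by a
time-inhomogeneous Markov chain, Jiang (2023) proved that a bid price policy earns
at least a $1/(1+L)$ share of the optimal online reward, where no request uses more
than $L$ resources. That proof treats the two policies by separate arguments, and
reaches the optimal one through a dynamic program and two linear programs.

We prove the same theorem, for the same policy, from one identity that holds for
every online policy. The identity is a one-line telescoping computation, and the
bounds on both policies are read off from it term by term. The argument also covers
customer choice, and it gives the exact worst-case ratio of the accept/reject policy
in terms of the capacities.
\end{abstract}

\section{Introduction}

In network revenue management (NRM), a seller holds fixed stocks of $m$ resources
and meets $T$ customers in sequence. Each customer offers a reward for a bundle of
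at most $L$ resources and must be served or turned away on the spot. The seller wants
to maximize the expected total reward. An optimal policy may depend on the whole
vector of remaining stocks, so one looks for simple policies with provable
guarantees.

Much depends on how the requests are generated. For independent requests,
\citet{ma2020} obtained the approximation ratio $1/(1+L)$ by comparing with the fluid
linear program (LP). Under correlation, that LP can exceed the optimal reward by an
arbitrary factor \citep{aouad2022,bai2023}. \citet{jiang2023} recovered the ratio
$1/(1+L)$ for Markovian arrivals by building a new LP from an affine approximation
of the dynamic program (DP).

This paper asks whether the guarantee needs a relaxation at all, and whether the bid
price policy and the optimal policy need separate analyses. The answer to both
questions is no.

\subsection{Main Results and Contributions}

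\subsubsection{One identity for both policies}
Let $g_t$ be the positive part of the difference between the reward of customer $t$
and her bid price threshold. We write the expected reward of an arbitrary online
policy as $\E\sum_t Y_t$, with explicit terms $Y_t$ that satisfy, on every sample
path,
\[
Y_t\le(1+L)\,g_t\ \text{ under every policy},\qquad
Y_t\ge g_t\ \text{ under the bid price policy}.
\]
This gives Theorem~1 of \citet{jiang2023}. The whole proof is in
Section~\ref{sec:analysis} and uses no outside result.

For comparison, the original proof has three lemmas. The first writes the DP as an
exponentially large LP, restricts it to affine value functions, and strengthens its
constraints to obtain a compact LP. The second bounds the reward of the bid price
policy from below. It does so either by unrolling the price recursion and applying
Markov's inequality and a union bound, or by an induction with nonlinear basis
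functions. The third builds a feasible solution of the compact LP and bounds its
value. Here, the computation \eqref{eq:drift} and two pointwise inequalities replace
all three. The compact LP has other uses in \citet{jiang2023}, such as numerical
benchmarking, and we make no claim about those.

\subsubsection{Two further consequences}
A closer look at $Y_t$ replaces $1+L$ by a smaller constant that depends on the
capacities and is tight for the policy (Proposition~\ref{prop:tight}). With unit
capacities this constant is $L$. The same computation also proves the assortment
version of the guarantee (Theorem~\ref{thm:choice}).

\subsection{Other Related Literature}

The model, the policies and the two theorems are due to \citet{jiang2023}. The price
recursion descends from the approximate DP methods of \citet{rst2020} and
\citet{ma2020}. Splitting a reward into a price and a surplus is the usual first step
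in proofs of prophet inequalities; see \citet{dutting2020}.

The arguments closest to ours are the first proof of Lemma~2 in \citet{jiang2023} and
the analysis of \citet{baek2019}; see also \citet{baek2022}. By exchanging sums,
Jiang obtains our equation \eqref{eq:balance} for the bid price policy, and uses it
for the lower bound only. Baek and Ma study independent valuations under matroid and
graph constraints. They exchange sums once for their algorithm and once more for the
prophet, whose acceptance probabilities define their prices. Adding a telescoping
potential to the rewards of a decision process is also a standard device
\citep{ng1999,brown2010}. What we add is the observation that \eqref{eq:balance}
holds for all online policies, follows from a single step of the recursion, and
contains both halves of the theorem.

Other work on correlated demand concerns different policies. \citet{truong2019} use
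a martingale argument for a threshold rule that sells one unit. \citet{li2024} derive
an asymptotically optimal policy from a fluid approximation when the demands in
successive stages form a Markov chain.

\section{Problem Formulation}\label{sec:model}

Resource $i\in[m]$ has a capacity of $C_i$ units, a positive integer. Product
$j\in[n]$ earns $r_j\ge0$ and uses one unit of each resource in a set
$\cA_j\subseteq[m]$. Let $L=\max_j|\cA_j|$. The states $s_1,s_2,\dots$ form a Markov
chain on a finite set $\cS$, with any initial distribution and with known transition
probabilities $p_t(s,s')$. The seller's actions do not affect the chain.

In period $t\in[T]$ the seller observes $s_t$, and customer $t$ requests product
$j_t=j(s_t)$. Let $c_{t,i}$ be the stock of resource $i$ at the start of the period.
Product $j$ is \emph{available} if $c_{t,i}\ge1$ for all $i\in\cA_j$. An
\emph{online policy} $\pi$ chooses $x_t\in\{0,1\}$ using $s_1,\dots,s_t$ and
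independent randomness. It may choose $x_t=1$, serving the customer, only if $j_t$ is
available. We write
\[
R(\pi)=\E\sum_{t=1}^T x_t\,r_{j_t},\qquad \OPT=\sup_\pi R(\pi).
\]

Resources are used in whole units, so rounding capacities down does not change the
problem. \citet{jiang2023} introduces real capacities, but the proof there also uses
their integrality. Appendix~\ref{app:conventions} shows that the guarantee can fail
if the prices are computed without rounding.

\section{Description of the Policy}\label{sec:policy}

We restate Algorithm~1 of \citet{jiang2023} in vector notation. Measure the overlap
of products $j$ and $k$ by
\[
w_{jk}=\sum_{i\in\cA_j\cap\cA_k}\frac1{C_i},
\qquad\text{and let}\qquad \bw_j=(w_{j1},\dots,w_{jn}).
\]
The bid prices $\bnu^t(s)\in\mathbb{R}^n$ are computed backward from
$\bnu^{T+1}\equiv\bm0$. Given $\bnu^{t+1}$, define its conditional mean and the
\emph{threshold} of product $j$ by
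\begin{equation}\label{eq:threshold}
\bar{\bnu}^t(s)=\sum_{s'\in\cS}p_t(s,s')\,\bnu^{t+1}(s'),\qquad
q^t_j(s)=\sum_{i\in\cA_j}\frac1{C_i}\sum_{k:\,i\in\cA_k}\bar\nu^t_k(s)
=\bw_j\cdot\bar{\bnu}^t(s).
\end{equation}
Then, with $\bm e_j$ the $j$th unit vector, set
\begin{equation}\label{eq:recursion}
\bnu^t(s)=\bar{\bnu}^t(s)+\big[r_{j(s)}-q^t_{j(s)}(s)\big]^+\,\bm e_{j(s)}.
\end{equation}

\begin{algorithm}[ht]
\caption{Bid price policy \citep{jiang2023}}\label{alg:bid}
\begin{algorithmic}[1]
\State Compute the thresholds from \eqref{eq:threshold} and \eqref{eq:recursion}.
\For{$t=1,\dots,T$}
\State Serve customer $t$ exactly when $j_t$ is available and
$r_{j_t}\ge q^t_{j_t}(s_t)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Algorithm Analysis}\label{sec:analysis}

Write $q_t=q^t_{j_t}(s_t)$ for the threshold of customer $t$ and
$g_t=[r_{j_t}-q_t]^+$ for her surplus. Both are functions of $s_t$ and do not depend
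on the policy. We first express the reward of any policy through them, and then
deduce the theorem.

\subsection{A Reward Identity for Every Online Policy}

Fix an online policy. The \emph{load} of product $j$ adds up the fractions of its
resources that have been used:
\[
\ell_{t,j}=\sum_{i\in\cA_j}\frac{C_i-c_{t,i}}{C_i}\in[0,L].
\]
The load vector starts at $\bl_1=\bm0$ and satisfies
$\bl_{t+1}=\bl_t+x_t\bw_{j_t}$.

\begin{lemma}\label{lem:identity}
Every online policy $\pi$ satisfies
\[
R(\pi)=\E\sum_{t=1}^TY_t,\qquad\text{where}\qquad
Y_t=x_t\,(r_{j_t}-q_t)+\ell_{t,j_t}\,g_t .
\]
\end{lemma}

\begin{proof}
Let $\Phi_t=\bl_t\cdot\bnu^t(s_t)$, so that $\Phi_1=\Phi_{T+1}=0$. Let $\E_t$ denote
expectation given all states and decisions through period $t$. These determine
$\bl_{t+1}$. Since $\pi$ is online, $s_{t+1}$ has conditional law $p_t(s_t,\cdot)$.
Hence \eqref{eq:threshold} and \eqref{eq:recursion} give
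\begin{equation}\label{eq:drift}
\E_t\,\Phi_{t+1}=(\bl_t+x_t\bw_{j_t})\cdot\bar{\bnu}^t(s_t)
=\Phi_t-\ell_{t,j_t}\,g_t+x_t\,q_t .
\end{equation}
Taking expectations and summing over $t$, we get
\begin{equation}\label{eq:balance}
\E\sum_{t=1}^Tx_t\,q_t=\E\sum_{t=1}^T\ell_{t,j_t}\,g_t .
\end{equation}
Now add $\E\sum_tx_t(r_{j_t}-q_t)$ to both sides.
\end{proof}

\subsection{Proof of the Approximation Ratio Bound}

\begin{theorem}[{\citealp[Theorem~1]{jiang2023}}]\label{thm:main}
The expected reward $\ALG$ of Algorithm~\ref{alg:bid} satisfies
\[
\ALG\ge\frac{\OPT}{1+L}.
\]
\end{theorem}

\begin{proof}
Under any policy, the first term of $Y_t$ is at most $g_t$ and the second is at most
$Lg_t$. So $Y_t\le(1+L)g_t$.

Under Algorithm~\ref{alg:bid}, both terms are nonnegative. If $j_t$ is available,
the first term equals $g_t$. If not, one of its resources is used up, so
$\ell_{t,j_t}\ge1$ and the second term is at least $g_t$. So $Y_t\ge g_t$.

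By Lemma~\ref{lem:identity},
\[
\OPT\le(1+L)\,\E\sum_{t=1}^Tg_t\le(1+L)\,\ALG.\qedhere
\]
\end{proof}

The upper bound on $Y_t$ has some slack, because a product cannot be sold at full
load. Removing the slack gives the exact worst case of the policy. The details are
in Appendix~\ref{app:tight}.

\begin{proposition}\label{prop:tight}
Algorithm~\ref{alg:bid} satisfies $\ALG\ge\OPT/\kappa$, where
\[
\kappa=\max_{j\in[n]}\ \max\Big\{|\cA_j|,\
1+\sum_{i\in\cA_j}\Big(1-\frac1{C_i}\Big)\Big\}\le1+L .
\]
For all positive integers $L,C_1,\dots,C_L$ and every $\varepsilon\in(0,1)$, some
deterministic instance with these parameters has $\ALG=1$ and
$\OPT\ge(1-\varepsilon)\kappa$.
\end{proposition}

\section{Extension to the Choice-based Model}\label{sec:choice}

Suppose now that, after seeing $s_t$, the seller offers an assortment $A_t\in\cF$ of
available products. Given the past, the customer buys product $j$ with probability
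$\phi_j(A_t,s_t)$, which is zero for $j\notin A_t$, and buys nothing with the
remaining probability. Purchases do not affect the chain. The hypothesis is that of
\citet{jiang2023}.

\begin{assumption}\label{as:sub}
The family $\cF$ contains $\emptyset$ and is closed under taking subsets, and
$\phi_j(A,s)\ge\phi_j(B,s)$ whenever $j\in A\subseteq B\in\cF$.
\end{assumption}

Keep the thresholds \eqref{eq:threshold}, and choose
\begin{equation}\label{eq:assort}
\hat A_t(s)\in\operatorname*{arg\,max}_{A\in\cF}\
\sum_{j\in[n]}\phi_j(A,s)\,[r_j-q^t_j(s)]^+
\end{equation}
so that it contains no product with $r_j<q^t_j(s)$. This is possible because, by
Assumption~\ref{as:sub}, deleting such products does not lower the objective. Replace
\eqref{eq:recursion} by
\begin{equation}\label{eq:choicerec}
\bnu^t(s)=\bar{\bnu}^t(s)+\bm g^t(s),\qquad
g^t_j(s)=\phi_j(\hat A_t(s),s)\,[r_j-q^t_j(s)]^+ .
\end{equation}
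The \emph{assortment bid price policy} offers the available products of
$\hat A_t(s_t)$. This is Algorithm~2 of \citet{jiang2023}, with two conventions made
explicit; see Appendix~\ref{app:conventions}. Applying the argument of
Section~\ref{sec:analysis} product by product gives the next theorem, as we verify in
Appendix~\ref{app:choice}.

\begin{theorem}[{\citealp[Theorem~2]{jiang2023}}]\label{thm:choice}
Under Assumption~\ref{as:sub}, the assortment bid price policy earns at least
$\OPT/(1+L)$ in expectation, where $\OPT$ is the optimal expected reward of an
online assortment policy.
\end{theorem}

\section{Concluding Remarks}

Equation \eqref{eq:balance} says that the thresholds collected by an online policy
equal, in expectation, the surpluses of all customers weighted by their loads. A
blocked customer has load at least $1$, so the bid price policy is compensated for
the surplus it misses. No customer has load above $L$, so no policy collects more
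than $L$ times the expected total surplus in thresholds. These two facts account for
the ratio $1/(1+L)$.

\begin{thebibliography}{99}

\bibitem[Aouad and Ma(2022)]{aouad2022}
A.~Aouad and W.~Ma. A nonparametric framework for online stochastic matching with
correlated arrivals. arXiv:2208.02229, 2022.

\bibitem[Baek and Ma(2019)]{baek2019}
J.~Baek and W.~Ma. Prophet inequalities on the intersection of a matroid and a graph.
arXiv:1906.04899, 2019.

\bibitem[Baek and Ma(2022)]{baek2022}
J.~Baek and W.~Ma. Bifurcating constraints to improve approximation ratios for
network revenue management with reusable resources. \emph{Operations Research},
70(4):2226--2236, 2022.

\bibitem[Bai et~al.(2023)]{bai2023}
Y.~Bai, O.~El~Housni, B.~Jin, P.~Rusmevichientong, H.~Topaloglu, and
D.~P. Williamson. Fluid approximations for revenue management under high-variance
demand. \emph{Management Science}, 69(7):4016--4026, 2023.

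\bibitem[Brown et~al.(2010)]{brown2010}
D.~B. Brown, J.~E. Smith, and P.~Sun. Information relaxations and duality in
stochastic dynamic programs. \emph{Operations Research}, 58(4):785--801, 2010.

\bibitem[D\"utting et~al.(2020)]{dutting2020}
P.~D\"utting, M.~Feldman, T.~Kesselheim, and B.~Lucier. Prophet inequalities made
easy: Stochastic optimization by pricing nonstochastic inputs. \emph{SIAM Journal on
Computing}, 49(3):540--582, 2020.

\bibitem[Jiang(2023)]{jiang2023}
J.~Jiang. Constant approximation for network revenue management with
Markovian-correlated customer arrivals. arXiv:2305.05829, 2023.

\bibitem[Li et~al.(2024)]{li2024}
W.~Li, P.~Rusmevichientong, and H.~Topaloglu. Revenue management with calendar-aware
and dependent demands: Asymptotically tight fluid approximations. arXiv:2409.02637,
2024.

\bibitem[Ma et~al.(2020)]{ma2020}
Y.~Ma, P.~Rusmevichientong, M.~Sumida, and H.~Topaloglu. An approximation algorithm
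for network revenue management under nonstationary arrivals. \emph{Operations
Research}, 68(3):834--855, 2020.

\bibitem[Ng et~al.(1999)]{ng1999}
A.~Y. Ng, D.~Harada, and S.~Russell. Policy invariance under reward transformations:
Theory and application to reward shaping. In \emph{Proceedings of ICML}, pages
278--287, 1999.

\bibitem[Rusmevichientong et~al.(2020)]{rst2020}
P.~Rusmevichientong, M.~Sumida, and H.~Topaloglu. Dynamic assortment optimization for
reusable products with random usage durations. \emph{Management Science},
66(7):2820--2844, 2020.

\bibitem[Truong and Wang(2019)]{truong2019}
V.-A. Truong and X.~Wang. Prophet inequality with correlated arrival probabilities,
with application to two sided matchings. arXiv:1901.02552, 2019.

\end{thebibliography}

\appendix

\section{Conventions in the Model}\label{app:conventions}

We have made explicit three conventions on which the proofs of \citet{jiang2023} also
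rely.

\paragraph{Integer capacities.}
Both proofs of Lemma~2 there treat a stock below one unit as empty. Without
integrality the theorem is false. Take capacities $(1.9,\,10)$ and deterministic
arrivals. The first customer offers $0.6$ for resource~1, the next nine offer $0.09$
each for resource~2, and the last offers $1$ for both. Their thresholds are $1/1.9$,
$0.1$ and $0$, respectively. Algorithm~\ref{alg:bid} serves only the first customer,
so $(1+L)\ALG=1.8$, whereas serving all the others earns $1.81$.

Given real capacities, one should therefore round them down, delete the resources of
capacity zero, and treat requests for those resources as null requests, with no
resources and no reward. This leaves $\OPT$ unchanged and does not increase $L$, and
Theorem~\ref{thm:main} then applies.

\paragraph{The assortment recursion.}
The printed recursion uses $j$ both as a free index and as a summation index. We read
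it product by product, as in \eqref{eq:choicerec}. The increments then add up to the
maximum in \eqref{eq:assort}, which is the property used in the original upper bound.

\paragraph{Ties between assortments.}
The original lower bound equates $r_j-q^t_j(s)$ with its positive part for offered
products, which amounts to our choice of maximizer in \eqref{eq:assort}. An arbitrary
maximizer would not do. Take one unit of one resource and two customers, who buy only
products of reward $\varepsilon<1$ and $1$, respectively. Every assortment is a
maximizer in period~1, and offering the cheap product earns only $\varepsilon$.

\section{Missing Proofs for Section~\ref{sec:analysis}}\label{app:tight}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Consider any policy. If $x_t=0$, then $Y_t\le|\cA_{j_t}|\,g_t$. If $x_t=1$, then
$c_{t,i}\ge1$ for all $i\in\cA_{j_t}$, so
$Y_t\le\big(1+\sum_{i\in\cA_{j_t}}(1-1/C_i)\big)g_t$. Thus $Y_t\le\kappa g_t$, and
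the proof of Theorem~\ref{thm:main} gives $\OPT\le\kappa\,\ALG$.

For the instance, let $C_i$ customers offer $(1-\varepsilon)/C_i$ each for resource
$i$ alone, for every $i\in[L]$. After them, one customer offers $1$ for all $L$
resources. Her product attains the maximum defining $\kappa$, and her surplus is $1$.
By backward induction, each earlier customer for resource $i$ has threshold $1/C_i$
and surplus $0$, and is rejected. So $\ALG=1$. Serving all the early customers earns
$(1-\varepsilon)L$. Serving all but one for each resource, and then the last
customer, earns $1+(1-\varepsilon)\sum_i(1-1/C_i)$. The larger of these is at least
$(1-\varepsilon)\kappa$.
\end{proof}

\section{Missing Proofs for Section~\ref{sec:choice}}\label{app:choice}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
We omit the argument $s_t$. Fix an online policy $\pi$ and let $x_{t,j}$ indicate a
sale of product $j$ in period $t$, so that $\bl_{t+1}=\bl_t+\sum_jx_{t,j}\bw_j$.
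Define $\Phi_t$ as before, and let $\E_t$ also condition on the purchases through
period $t$. By \eqref{eq:threshold} and \eqref{eq:choicerec},
\[
\E_t\,\Phi_{t+1}=\bl_{t+1}\cdot\bar{\bnu}^t
=\Phi_t-\bl_t\cdot\bm g^t+\sum_jx_{t,j}\,q^t_j .
\]
Take expectations and sum over $t$. Since $x_{t,j}$ has conditional mean
$\phi_j(A_t)$ given $s_t$ and $A_t$, we obtain
\[
R(\pi)=\E\sum_{t,j}Y_{t,j},\qquad\text{where}\qquad
Y_{t,j}=\phi_j(A_t)\,(r_j-q^t_j)+\ell_{t,j}\,g^t_j .
\]

Under any policy, \eqref{eq:assort} and $\ell_{t,j}\le L$ give
$\sum_jY_{t,j}\le(1+L)\sum_jg^t_j$.

Under the assortment bid price policy, both terms of $Y_{t,j}$ are nonnegative. If
$j\notin\hat A_t$, then $g^t_j=0$. If $j\in A_t$, the first term is at least $g^t_j$
by Assumption~\ref{as:sub}. If $j\in\hat A_t\setminus A_t$, then $j$ is unavailable,
so $\ell_{t,j}\ge1$ and the second term is at least $g^t_j$. In each case
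$Y_{t,j}\ge g^t_j$.

Hence the policy earns at least $\E\sum_{t,j}g^t_j$, and
$\OPT\le(1+L)\,\E\sum_{t,j}g^t_j$.
\end{proof}

\end{document}
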